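\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\renewcommand{\hat}{\widehat}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Spectral-free minimax estimation of Lévy kernels\\ in all sampling regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the state-dependent jump density of an ergodic Markov process in $\R^d$ from observations at times $0,\Delta,\dots,n\Delta$, where $\Delta\le1$. The drift, the diffusion matrix and the small jumps are unknown. They depend smoothly on the state, and may be degenerate, asymmetric and of infinite variation. We prove that, away from the diagonal, the minimax $L_p$ risk over Besov balls of regularity $s$ is of exact order
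$(n\Delta)^{-s/(2s+2d)}+\Delta^{s/\alpha}$,
where $\alpha\in(0,2]$ measures the activity of the small scale motion. The rate is attained by an estimator that counts transitions at a few lags and uses no Fourier inversion. The second term comes from a loss of identifiability, which cannot occur for Lévy processes. We deduce a necessary and sufficient sampling condition for the classical nonparametric rate, and prove adaptivity and asymptotic normality.
\end{abstract}

\section{Introduction}
\subsection{Motivations}

The jumps of a random system seldom have the same law everywhere. The size of a price move or of a release from a dam depends on the level that has been reached. The natural model is a Markov process with a \emph{Lévy kernel} $k$, where $k(x,y)$ is the rate at which the process jumps from $x$ to $y$. For a Lévy process, $k(x,y)=f(y-x)$ and $f$ is the Lévy density. This paper determines how accurately $k$ can be recovered from a discretely observed trajectory.

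Two families of methods are available for Lévy processes.
\begin{itemize}
\item Spectral methods invert the Lévy--Khintchine formula \cite{NR,KR,CG,NRST,KK}. They rely on translation invariance.
\item Pathwise methods treat large increments as proxies for jumps \cite{FL,DM}. They incur a discretization bias.
\end{itemize}
Duval and Mariucci \cite{DM} obtain the rate $(n\Delta)^{-s/(2s+1)}$ with a pathwise estimator when $n\Delta^2\le1$, assuming symmetry in the infinite variation case. Their motivation for avoiding Fourier methods is to reach processes that have no Lévy--Khintchine formula. They leave open what is optimal for slower sampling, and whether the resolution can be chosen from the data. We solve these two problems for such processes, namely Markov processes with state-dependent jumps.

The closest earlier work is that of Ueltzhöfer \cite{Ue}. He proves consistency and asymptotic normality of a kernel estimator of $k$ built from consecutive observations of a Harris recurrent process, under conditions that tie $\Delta$ to the bandwidths and to the horizon. Other results concern step processes \cite{GW}, piecewise deterministic processes whose jumps are observed \cite{Az,KS}, or the coefficients of a jump diffusion \cite{Sc}. To our knowledge, neither the minimax rate for $k$ from discrete data nor the sampling frequency that it requires was known.

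\subsection{Notations and definitions}

\paragraph{The model}
Fix two cubes $U,V\subset\R^d$ at distance at least $\eps\in(0,1]$ from each other, an integer $m\ge2$, and $0<\rho\le\eps/(4d^2(m+1))$. The process $X$ has generator
\begin{align*}
Lg(x)&=L_0g(x)+\int\big(g(y)-g(x)\big)k(x,y)\,dy,\\
L_0g(x)&=b(x)\cdot\nabla g(x)+\tfrac12a(x):\nabla^2g(x)+\int\big(g(x+z)-g(x)-z\cdot\nabla g(x)\big)\kappa(x,z)\,\nu_0(dz).
\end{align*}
Here $a(x)$ is a nonnegative definite matrix, $k,\kappa\ge0$, and $\nu_0$ is a Lévy measure carried by $\{|z|\le\rho\}$. Thus $X$ follows the small scale motion $L_0$, interrupted by jumps at rate $\lambda(x)=\int k(x,y)dy$. On $U\times V$, the function $k$ is the Lévy kernel of $X$ and does not depend on how $L$ is split.

Write $P_t$ for the transition function of $X$ and $Q_t$ for that of $L_0$. Let $\bar Q_t$ be the latter killed at rate $\lambda$, and let $K$ be the integral operator with kernel $k$. Kernels act on functions to their right and on measures or densities to their left. Conditioning on the first interruption gives
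\begin{equation}\label{eq:duh}
P_t=\bar Q_t+\int_0^t\bar Q_uKP_{t-u}\,du .
\end{equation}

\paragraph{Besov spaces of kernels}
Let $Y=L_1(\R^d)\cap L_\infty(\R^d)$, normed by the sum of the two norms. Let $\cB$ be the Banach space of Borel kernels with $\|A\|:=\sup_x\|A(x,\cdot)\|_Y<\infty$. Fix a Schwartz function $\varphi$ on $\R^{2d}$ whose Fourier transform has compact support and equals $1$ near $0$. Put $A_{\le j}=A*2^{2dj}\varphi(2^j\cdot)$, $A_0=A_{\le0}$ and $A_j=A_{\le j}-A_{\le j-1}$. For $\sigma>0$, $\cB^\sigma$ is the space of continuous $A\in\cB$ such that
\[
\|A\|_\sigma:=\sup_{j\ge0}2^{j\sigma}\|A_j\|<\infty .
\]
This is the Hölder--Zygmund space $B^\sigma_{\infty,\infty}$ with integrable tails in $y$. It contains every kernel whose $C^\sigma$ norm on the unit ball around $(x,y)$ is $O((1+|x-y|)^{-d-1})$.

\paragraph{A nonparametric class of Markov processes}
Call $(s,\alpha)$ \emph{admissible} if $1/m\le\alpha\le2$ and $1/m<s<m(1\wedge\alpha)$. Any $s>0$ and $\alpha\in(0,2]$ are admissible once $m$ is large enough. For $M\ge1$, let $\mathscr M=\mathscr M(s,\alpha,M)$ be the class of models satisfying the following assumptions.
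\begin{itemize}
\item[(A1)] The martingale problem for $L_0$ is well posed, and $\sup_z\|\kappa(\cdot,z)\|_{C_b^{m+2}}\le M$. With $b_r(x)=b(x)-\int_{|z|>r}z\,\kappa(x,z)\nu_0(dz)$,
\begin{equation}\label{eq:pruitt}
\frac{\|a\|_{C_b^{m+2}}}{r^2}+\frac{\|b_r\|_{C_b^{m+2}}}{r}+\int\Big(1\wedge\frac{|z|^2}{r^2}\Big)\nu_0(dz)\le Mr^{-\alpha},\qquad 0<r\le1 .
\end{equation}
\item[(A2)] $k\in\cB^s$ and $\|k\|+\|k\|_s\le M$.
\item[(A3)] $X$ is stationary, with strong mixing coefficients at most $Me^{-t/M}$. Its invariant density $\mu$ satisfies $1/M\le\mu\le M$ on $U$.
\end{itemize}
The left side of \eqref{eq:pruitt} is a version of Pruitt's function \cite{Pr}. The condition says that $L_0$ moves by about $t^{1/\alpha}$ at most in a short time $t$. The value $\alpha=2$ allows a Brownian part and an arbitrary $\nu_0$. The value $\alpha=1$ allows a drift and arbitrary jumps of finite variation. Small jumps with density $O(|z|^{-1-\alpha})$ in dimension one, as in the class $\mathscr L_{M,\alpha}$ of \cite{DM}, satisfy \eqref{eq:pruitt} with any drift if $\alpha\in(1,2)$, and without drift if $\alpha<1$. Well-posedness holds for instance if $L_0$ has constant coefficients or if $a$ is uniformly positive definite \cite{Str}.

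\paragraph{Observation setting and loss function}
We observe $X_0,X_\Delta,\dots,X_{n\Delta}$, with $0<\Delta\le1$ and $T:=n\Delta\ge2m$. The risk of an estimator $\hat k$ is
\[
\ell_p(\hat k,k)=\big(\E\|\hat k-k\|_{L_p(U\times V)}^p\big)^{1/p}\quad(1\le p<\infty),\qquad
\ell_\infty(\hat k,k)=\E\|\hat k-k\|_{L_\infty(U\times V)} .
\]
Set $T_p=T$ for $p<\infty$ and $T_\infty=T/\log T$. Constants $c,C$ may depend on $m,d,M,\rho,U,V,s,\alpha,p$. They never depend on $n$, $\Delta$, the resolution, or the model within $\mathscr M$.

\subsection{Estimation strategy and results}

Put $c_j=(-1)^{j+1}\binom mj$, so that $\sum_{j=1}^mc_j=1$. The procedure has three steps.
\begin{enumerate}
\item We replace the usual approximation $P_\Delta/\Delta$ of $K$ by
\begin{equation}\label{eq:ext}
\mathcal P_\Delta:=\sum_{j=1}^m c_j\frac{P_{j\Delta}}{j\Delta}.
\end{equation}
\item We estimate $\mathcal P_\Delta$ on $U\times V$ by piecewise polynomial least squares.
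\item We select the size of the cells from the data.
\end{enumerate}
The weights in \eqref{eq:ext} are those of the truncated series for $\log P_\Delta$. Stanton \cite{St} used them for the coefficients of a diffusion, and Duval \cite{Du} used a related truncated inversion for compound Poisson processes. The difficulty here is that the Taylor expansion of $t\mapsto P_t\psi$ gives no gain for a test function $\psi$ at the critical scale $\Delta^{1/\alpha}$. We bypass it with an exact identity. It expresses the bias through finite differences of semigroups that act on $k$ itself, in both variables at once.

Section \ref{sec:prel} bounds the bias and the fluctuations. Section \ref{sec:main} contains the minimax rate (Theorem \ref{th:main}), the lower bounds and the sampling threshold (Theorem \ref{th:low} and Corollary \ref{cor}), adaptation (Theorem \ref{th:ad}) and asymptotic normality (Theorem \ref{th:clt}). Proofs are in Section \ref{sec:prf}, and two auxiliary lemmas are proved in the Appendix.

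\section{Preliminary estimators}\label{sec:prel}

\subsection{Bias of the extrapolated transition kernel}

\begin{proposition}\label{pr:bias}
Let $(s,\alpha)$ be admissible and assume (A1) and (A2). For every $x\in U$, every Borel set $J\subset V$ and every Borel function $\psi$ with $|\psi|\le\mathbf 1_J$,
\begin{align}
|\mathcal P_\Delta\psi(x)-K\psi(x)|&\le C\Delta^{s/\alpha}\big(|J|+\Delta^{md}\big),\label{eq:bias}\\
P_t(x,J)&\le Ct\big(|J|+t^{md}\big),\qquad 0<t\le m.\label{eq:dens}
\end{align}
The constant in \eqref{eq:dens} does not depend on $(s,\alpha)$.
\end{proposition}

\paragraph{Comments}
Stationarity is not used, so the proposition also applies to Lévy processes. One lag is not enough in general. If $L_0=0$ and $k(x,y)=q(y)$ for a probability density $q$, then $P_\Delta/\Delta$ has off-diagonal density $q(y)(1-e^{-\Delta})/\Delta$. Its bias is of order $\Delta$, however smooth $q$ is.

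\subsection{Statistical properties of $\hat k_h$}
\subsubsection{Construction of $\hat k_h$}

The resolution $h$ ranges over
\[
\cH=\big\{2^{-j}:\ j\ge0,\ 2^{-j}\ge\Delta^m\vee T^{-m/(2+2md)}\big\}.
\]
Note that $Th^{2d}\ge T^{1/(1+md)}$ on $\cH$. Cut $U$ into $h^{-d}$ equal cubes $I$, and $V$ into $h^{-d}$ equal cubes $J$. Let $\bu_I$ be the vector of tensor Legendre polynomials of degree less than $m$ in each coordinate. They are orthonormal for the uniform probability on $I$ and are extended by $0$ outside $I$. The first one is $\mathbf 1_I$. Define $\bv_J$ in the same way. With $N=n-m+1$, put
\[
\hat\Gamma_I=\frac1{N|I|}\sum_{i=0}^{N-1}\bu_I(X_{i\Delta})\bu_I(X_{i\Delta})^\top,\qquad
\hat B_{IJ}=\frac1{N|I||J|}\sum_{i=0}^{N-1}\sum_{j=1}^m\frac{c_j}{j\Delta}\bu_I(X_{i\Delta})\bv_J(X_{(i+j)\Delta})^\top .
\]
On $I\times J$ the estimator is
\begin{equation}\label{eq:est}
\hat k_h(x,y)=\bu_I(x)^\top\hat\Gamma_I^{-1}\hat B_{IJ}\bv_J(y),\quad\text{clipped to }[0,M],
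\end{equation}
and it is $0$ if $\hat\Gamma_I$ is singular. This is a multi-lag version of Lacour's least squares estimator of a transition density \cite{La}.

\subsubsection{Upper bound results}

\begin{proposition}\label{pr:dev}
For every model in $\mathscr M$ there is an event $\Omega$, with $\PP(\Omega^c)\le C_qT^{-q}$ for all $q>0$, and there are random matrices $\xi_{IJ}$, such that for all $h\in\cH$ and all $I,J$,
\begin{gather*}
\sup_{I\times J}|\hat k_h-k|\le C_1\big(h^s+\Delta^{s/\alpha}\big)+C_2|\xi_{IJ}|\quad\text{on }\Omega,\\
\PP\big(\{|\xi_{IJ}|>t\}\cap\Omega\big)\le C_2\exp\big(-Th^{2d}(t\wedge t^2)/C_2\big),\qquad t>0 .
\end{gather*}
The constant $C_2$ does not depend on $(s,\alpha)$.
\end{proposition}

\section{Minimax estimation of the Lévy kernel}\label{sec:main}

Throughout this section $(s,\alpha)$ is admissible. The lower bounds require $M\ge M_0$, where $M_0$ depends only on $m,d,\rho,U,V,s,\alpha$. The upper bounds hold for every $M$.

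\subsection{Main Theorem: the exact rate}

\begin{theorem}\label{th:main}
Let $1\le p\le\infty$ and $M\ge M_0$. For all $\Delta\in(0,1]$ and $T\ge2m$,
\[
c\,\Big(T_p^{-\frac s{2s+2d}}+\Delta^{\frac s\alpha}\Big)\le\inf_{\hat k}\ \sup_{\mathscr M}\ \ell_p(\hat k,k)\le C\Big(T_p^{-\frac s{2s+2d}}+\Delta^{\frac s\alpha}\Big).
\]
For $p<\infty$, the upper bound is attained by $\hat k_h$, where $h$ is the smallest element of $\cH$ with $h\ge T^{-1/(2s+2d)}$. For $p=\infty$, it is attained by the estimator of Theorem \ref{th:ad}.
\end{theorem}

\paragraph{Comments on the rate}
The first term is the rate for a density on $\R^{2d}$ estimated from $T$ direct observations. The second is the approximation error of $k$ at the scale $\Delta^{1/\alpha}$ covered by the process between two observations. The estimator uses neither $\alpha$ nor any estimate of $L_0$, and no smoothness of $\mu$ is assumed.

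\subsection{Lower bounds and the sampling threshold}

Let $\mathcal A_\alpha$ be the Lévy generator with symbol $-|\xi|^\alpha$. It generates a Brownian motion if $\alpha=2$ and an isotropic stable process otherwise. Fix a smooth radial cutoff $0\le\chi\le1$, equal to $1$ for $|z|\le\rho/2$ and to $0$ for $|z|\ge\rho$. Let $\mathscr M_0\subset\mathscr M$ be the submodel in which $L_0$ is \emph{known}, and equal to $\mathcal A_\alpha$ with its Lévy measure multiplied by $\chi$. Put
\[
R=T\Delta^{(2s+2d)/\alpha}.
\]

\begin{theorem}\label{th:low}
Let $M\ge M_0$.
\begin{enumerate}
\item[(i)] For every $\Delta\in(0,1]$, the class $\mathscr M$ contains two models with the same $L_0$, the same invariant law and the same transition kernel $P_\Delta$, whose Lévy kernels satisfy $\|k-k'\|_{L_1(U\times V)}\ge c\Delta^{s/\alpha}$.
\item[(ii)] For all $1\le p\le\infty$,
\[
\inf_{\hat k}\sup_{\mathscr M_0}\ell_p(\hat k,k)\ge c\,\Big(T_p^{-\frac s{2s+2d}}+\Big(\frac{\Delta}{\log(e+R)}\Big)^{\frac s\alpha}\Big).
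\]
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor}
Let $p<\infty$ and $M\ge M_0$. Along any sequence of sampling schemes, the minimax risk is $O(T^{-s/(2s+2d)})$ if and only if
\begin{equation}\label{eq:thr}
n\Delta^{1+(2s+2d)/\alpha}=O(1).
\end{equation}
This holds both on $\mathscr M$ and on $\mathscr M_0$.
\end{cor}

Indeed, \eqref{eq:thr} says that $R$ is bounded. After division by $T^{-s/(2s+2d)}$, the upper bound of Theorem \ref{th:main} is $C(1+R^{s/(2s+2d)})$. The lower bound in (ii) is then at least $cR^{s/(2s+2d)}(\log(e+R))^{-s/\alpha}$. For a scalar jump diffusion, \eqref{eq:thr} reads $n\Delta^{s+2}=O(1)$.

\subsection{Adaptive selection of $h$}

We use Lepski's method \cite{Le}. Put $v(h)=(\log T/(Th^{2d}))^{1/2}$ and
\[
\hat h=\max\big\{h\in\cH:\ \|\hat k_h-\hat k_{h'}\|_{L_\infty(U\times V)}\le\tau v(h')\ \text{ for all }h'\in\cH,\ h'\le h\big\}.
\]

\begin{theorem}\label{th:ad}
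There is a choice of $\tau$, depending only on $m,d,M,\rho,U,V$, such that for every admissible $(s,\alpha)$,
\[
\sup_{\mathscr M(s,\alpha,M)}\ell_\infty(\hat k_{\hat h},k)\le C\Big(\Big(\frac{\log T}T\Big)^{\frac s{2s+2d}}+\Delta^{\frac s\alpha}\Big).
\]
\end{theorem}

\subsection{Asymptotic normality}

\begin{theorem}\label{th:clt}
Fix a model in $\mathscr M$ and $(x,y)\in U\times V$ such that $k(x,y)>0$ and $\mu$ is continuous at $x$. Let $T\to\infty$, and let $h\in\cH$ satisfy $Th^{2s+2d}\to0$ and $\Delta h^{-\alpha}\to0$. If $I\times J$ is the cell containing $(x,y)$, then
\[
\frac{\sqrt{T|I||J|}}{|\bu_I(x)|\,|\bv_J(y)|}\big(\hat k_h(x,y)-k(x,y)\big)\ \xrightarrow{\ d\ }\ \mathcal N\Big(0,\frac{k(x,y)}{\mu(x)}\Big).
\]
\end{theorem}

Such an $h$ exists as soon as $R\to0$. The weights $c_j$ do not appear in the limit. A jump is seen $j$ times at lag $j$, so its total weight is $\sum_jc_j=1$. Hence the variance inflation described by Fan and Zhang \cite{FZ} for high order approximations in diffusion models does not occur here.

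\subsection{Discussion}

\paragraph{Discussion on optimality}
For a Lévy process, $P_\Delta$ determines the Lévy density. Theorem \ref{th:low}(i) shows that this fails for state-dependent jumps, however small $\Delta$ is, within one fixed class. The two models depend on $\Delta$, and both contain a full stable or Brownian component. The mechanism is aliasing, which is classical for linear systems \cite{Ph} and for finite Markov chains \cite{BS}. For finite chains with bounded rates it disappears at high frequency. Here it persists, and its size is exactly that of the bias in Proposition \ref{pr:bias}. Part (ii) uses perturbations at frequencies damped by the process, an idea taken from the Lévy case \cite{NR,KR}.

\paragraph{What is not covered}
On the submodel $\mathscr M_0$ the threshold \eqref{eq:thr} is exact, but when $R\to\infty$ our upper and lower bounds differ by a power of $\log R$. We keep $\eps$ fixed, and we assume bounded coefficients that are smooth in the state variable. The null recurrent processes allowed in \cite{Ue} are outside our class.

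\section{Proofs}\label{sec:prf}

For $\delta\in(0,1]$ and a kernel $A$ of class $C^r$, set $\|A\|_{r,\delta}=\max_{|\beta|\le r}\delta^{|\beta|}\|\partial^\beta A\|$. Call $A$ \emph{smooth} if these norms are finite for every $r$. For any $\delta\in(0,1]$, the formal adjoint of $L_0$ can be written
\begin{equation}\label{eq:adj}
L_0^*g=-\nabla\cdot(b_\delta g)+\tfrac12\nabla^2:(ag)+\int\big(g_z(\cdot-z)-g_z+\mathbf 1_{|z|\le\delta}\,z\cdot\nabla g_z\big)\nu_0(dz),\qquad g_z=g\,\kappa(\cdot,z).
\end{equation}

\begin{lemma}\label{lem:kol}
Assume (A1) and (A2), and let $t\le m$. The following hold, with constants independent of $(s,\alpha)$.
\begin{enumerate}
\item[(i)] For $g\in C_b^2$, $\bar Q_tg-g=\int_0^t\bar Q_u(L_0g-\lambda g)du$ and $P_tg-g=\int_0^tP_uLg\,du$.
\item[(ii)] For $g\in Y$, the measure $gP_t$ has a density and $\|gP_t\|_Y\le C\|g\|_Y$. If $g\in C^\infty$ has all its derivatives in $Y$, then $gP_t-g=\int_0^t(L_0^*g-\lambda g+gK)P_u\,du$.
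\item[(iii)] For $x\in U$, $\bar Q_t(x,V)\le Ct^{m+1+md}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:lp}
\begin{enumerate}
\item[(i)] For every $r$, $\|A_j\|_{r,2^{-j}}\le C_r\|A_j\|$ and $\|A_{\le j}\|_{r,2^{-j}}\le C_r\|A\|$.
\item[(ii)] If $0<\sigma<m$ and $A=\sum_{j\ge0}A^{(j)}$ with $\|A^{(j)}\|_{m,2^{-j}}\le2^{-j\sigma}$, then $\|A\|_\sigma\le C$. In particular, $\|A\|_\sigma\le C\delta^{-\sigma}\|A\|_{m,\delta}$.
\item[(iii)] Under (A2), on each cell $I\times J$ there is a polynomial of degree less than $m$ that is uniformly within $Ch^s$ of $k$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Proposition \ref{pr:bias}}

\paragraph{An identity for the bias}
For $\theta\in[0,1]$ and $A\in\cB$, define
\[
S^\theta_tA=\bar Q_{(1-\theta)t}\,A\,P_{\theta t}.
\]
Left and right compositions commute, so $(S^\theta_t)_{t\ge0}$ is a semigroup on $\cB$. By Minkowski's inequality and Lemma \ref{lem:kol}(ii), it is bounded uniformly in $\theta$ and $t\le m$. Equation \eqref{eq:duh} becomes
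\begin{equation}\label{eq:duh2}
P_t=\bar Q_t+t\int_0^1S_t^\theta k\,d\theta .
\end{equation}
Together with Lemma \ref{lem:kol}(iii), this proves \eqref{eq:dens}. Since $\mathrm{Id}-\sum_jc_jS^\theta_{j\Delta}=(\mathrm{Id}-S^\theta_\Delta)^m$, it also gives
\[
\mathcal P_\Delta-K=\sum_{j=1}^mc_j\frac{\bar Q_{j\Delta}}{j\Delta}-\int_0^1(\mathrm{Id}-S^\theta_\Delta)^mk\,d\theta .
\]
Applied to $\psi$ at $x\in U$, the first sum is $O(\Delta^{m+md})$, and $\Delta^m\le\Delta^{s/\alpha}$. So \eqref{eq:bias} follows once we show that, uniformly in $\theta$,
\begin{equation}\label{eq:jack}
\|(\mathrm{Id}-S^\theta_t)^mk\|\le Ct^{s/\alpha},\qquad 0<t\le1 .
\end{equation}
This is a Jackson inequality in the spirit of \cite{BB}. We drop $\theta$ from the notation $S^\theta_t$.

\paragraph{The generator}
For smooth $A$, let $L_0A$ denote $L_0$ applied in $x$, and let $AL_0$ denote $L_0^*$ applied in $y$. Put
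\[
\cG A=(1-\theta)L_0A+\theta AL_0+\Lambda(A,k),
\]
where
\[
\Lambda(A,k)(x,y)=-\big((1-\theta)\lambda(x)+\theta\lambda(y)\big)A(x,y)+\theta\int A(x,w)k(w,y)dw .
\]
The map $\Lambda$ is bilinear, because $\lambda$ is linear in $k$.

The norm of $\cB$ is invariant under translation in each variable. By Taylor's formula, for a shift by $z$ in either variable,
\[
\|A(\cdot+z)-A-\mathbf 1_{|z|\le\delta}\,z\cdot\nabla A\|_{m,\delta}\le C\big(1\wedge|z|^2/\delta^2\big)\|A\|_{m+2,\delta}.
\]
Write $L_0$ with the drift $b_\delta$ and with compensation on $\{|z|\le\delta\}$, and use \eqref{eq:adj} for $L_0^*$. Leibniz's rule and \eqref{eq:pruitt} with $r=\delta$ yield
\begin{equation}\label{eq:ord}
\|L_0A\|_{m,\delta}+\|AL_0\|_{m,\delta}\le C\delta^{-\alpha}\|A\|_{m+2,\delta}.
\end{equation}
Next, $\|\Lambda(A,A')\|\le C\|A\|\|A'\|$, and $\|\Lambda(A,A')\|_{m,\delta}\le C\|A\|_{m,\delta}\|A'\|_{m,\delta}$ for band-limited kernels. The first bound, \eqref{eq:ord} and Lemma \ref{lem:lp}(i) give
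\begin{equation}\label{eq:block}
\|\cG A_j\|\le C2^{j\alpha}\|A_j\| .
\end{equation}
Thus $\cG A:=\sum_j\cG A_j$ is defined on $\cB^{\sigma+\alpha}$ for every $\sigma>0$. We claim that
\begin{equation}\label{eq:map}
\|\cG A\|_\sigma\le C\|A\|_{\sigma+\alpha},\qquad0<\sigma\le s .
\end{equation}
For the terms containing $L_0$, apply \eqref{eq:ord} to $A_j$ with $\delta=2^{-j}$, and use Lemma \ref{lem:lp}(i) and (ii). For the last term write, with $A_{\le-1}=0$,
\[
\Lambda(A,k)=\sum_{j\ge0}\big(\Lambda(A_j,k_{\le j})+\Lambda(A_{\le j-1},k_j)\big).
\]
The $j$th summand has $\|\cdot\|_{m,2^{-j}}$ norm at most $C2^{-j\sigma}\|A\|_\sigma\|k\|_\sigma$, so Lemma \ref{lem:lp}(ii) applies again.

Let $\cB_c$ be the set of $A\in\cB$ such that $\|\bar Q_tA-A\|+\|AP_t-A\|\to0$ as $t\to0$. It is a closed subspace, invariant under both compositions, and they define two commuting strongly continuous semigroups on it. By Lemma \ref{lem:kol}, $\cB_c$ contains the smooth kernels, hence every $\cB^\sigma$ with $\sigma>0$.

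If $A$ is smooth, then \eqref{eq:map} with $\theta=0$ and $\theta=1$ shows that $L_0A-\lambda A$ and $AL_0-A\lambda+AK$ lie in $\cB_c$. By Lemma \ref{lem:kol}, $A$ is then in the domain of both generators. So it is in the domain of the generator of $S_t$, whose value at $A$ is $\cG A$. Generators are closed, so by \eqref{eq:block} the same holds for all $A\in\cB^{\sigma+\alpha}$. For such $A$,
\begin{equation}\label{eq:dyn}
S_tA-A=\int_0^tS_u\cG A\,du .
\end{equation}

\paragraph{Proof of \eqref{eq:jack}}
Choose $s'$ such that $s<s'<m(1\wedge\alpha)$, $s'\le s+\alpha$, and $s'/\alpha$ is not an integer. Write $s'=l\alpha+\sigma$ with $l$ an integer and $0<\sigma<\alpha$. Then $l+1\le m$. For $A\in\cB^\sigma$, \eqref{eq:block} and \eqref{eq:dyn} give
\[
\|S_tA-A\|\le C\|A\|_\sigma\sum_j2^{-j\sigma}(1\wedge t2^{j\alpha})\le Ct^{\sigma/\alpha}\|A\|_\sigma .
\]
For $A\in\cB^{s'}$, apply \eqref{eq:dyn} and \eqref{eq:map} $l$ times, which is allowed because $s'-\alpha\le s$. We get
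\[
\|(\mathrm{Id}-S_t)^mA\|\le Ct^l\|(S_t-\mathrm{Id})\cG^lA\|\le Ct^{s'/\alpha}\|A\|_{s'} .
\]
Finally, $\|k_j\|\le M2^{-js}$ and $\|k_j\|_{s'}\le C2^{j(s'-s)}$. Since $s'>s$,
\[
\|(\mathrm{Id}-S_t)^mk\|\le C\sum_j2^{-js}\big(1\wedge t^{s'/\alpha}2^{js'}\big)\le Ct^{s/\alpha}.\tag*{$\Box$}
\]

\subsection{Proof of Proposition \ref{pr:dev}}

\paragraph{Control of the design}
We use the following moment inequality \cite[Chapter 2]{Rio}. If $(\zeta_i)$ is stationary, centred and bounded by $2$, with mixing coefficients at most $Me^{-i/M}$, then $\E|\sum_{i\le l}\zeta_i|^{q}\le C_{q,M}\,l^{q/2}$ for $q\ge2$. Split $\{0,\dots,N-1\}$ into arithmetic progressions of step $\lceil1/\Delta\rceil$, and use Minkowski's inequality. With $\Gamma_I=\E\hat\Gamma_I$, this gives
\begin{equation}\label{eq:gram}
\E|\hat\Gamma_I-\Gamma_I|^q\le C_q(Th^{2d})^{-q/2}.
\end{equation}
By (A3), the eigenvalues of $\Gamma_I$ lie in $[1/M,M]$. Let $\Omega$ be the event that those of $\hat\Gamma_I$ lie in $[1/(2M),2M]$ for all $h\in\cH$ and all $I$. There are at most $2T$ cubes $I$ in total, and $Th^{2d}\ge T^{1/(1+md)}$. Markov's inequality therefore gives $\PP(\Omega^c)\le C_qT^{-q}$ for every $q$. The first diagonal entry of $\hat\Gamma_I$ shows that on $\Omega$,
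\begin{equation}\label{eq:occ}
\#\{i<N:X_{i\Delta}\in I\}\le2MN|I| .
\end{equation}

\paragraph{Decomposition of the error}
Let $\E_i$ denote conditional expectation given $(X_t)_{t\le i\Delta}$. Put
\[
Z_i=\sum_{j=1}^m\frac{c_j}j\bu_I(X_{i\Delta})\bv_J(X_{(i+j)\Delta})^\top,\qquad\xi_{IJ}=\frac1{N\Delta|I||J|}\sum_{i<N}(Z_i-\E_iZ_i).
\]
Write the polynomial of Lemma \ref{lem:lp}(iii) as $\bu_I^\top\Theta\bv_J$. Since $|J|\ge c\Delta^{md}$, \eqref{eq:bias} gives
\[
|J|^{-1}\mathcal P_\Delta\bv_J(x)^\top=\bu_I(x)^\top\Theta+O(h^s+\Delta^{s/\alpha}),\qquad x\in I .
\]
Now $\E_iZ_i=\Delta\,\bu_I(X_{i\Delta})\,\mathcal P_\Delta\bv_J(X_{i\Delta})^\top$. By \eqref{eq:occ}, on $\Omega$ we have $\hat B_{IJ}=\hat\Gamma_I\Theta+\xi_{IJ}+O(h^s+\Delta^{s/\alpha})$. Hence, before clipping,
\begin{equation}\label{eq:dec}
\hat k_h(x,y)-k(x,y)=\bu_I(x)^\top\hat\Gamma_I^{-1}\xi_{IJ}\bv_J(y)+O(h^s+\Delta^{s/\alpha}).
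\end{equation}
Clipping can only reduce the error. This proves the first assertion.

\paragraph{Control of $\xi_{IJ}$}
Group the indices $i$ by their residue modulo $m$. Each entry of $\xi_{IJ}$ becomes a sum of $m$ martingales, with increments bounded by $C/(Th^{2d})$. By \eqref{eq:dens}, $\E_i|Z_i|^2\le C\Delta h^d\mathbf 1_I(X_{i\Delta})$. By \eqref{eq:occ}, the predictable brackets are therefore at most $C/(Th^{2d})$ on $\Omega$.

Freedman's inequality \cite{Fre} states that a martingale $W$ started at $0$, with increments bounded by $w$, satisfies $\PP(|W|\ge t,\langle W\rangle\le w')\le2\exp(-t^2/(2w'+2wt))$. The second assertion follows. None of the constants in this step depends on $(s,\alpha)$.\hfill$\Box$

\subsection{Proof of Theorems \ref{th:main} and \ref{th:ad}}

The lower bound of Theorem \ref{th:main} follows from Theorem \ref{th:low}. Indeed, the two models in part (i) give the same law to the observations, and $\ell_p\ge c\,\ell_1$.

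For $p<\infty$, integrate the tail bound of Proposition \ref{pr:dev}, and use $|\hat k_h-k|\le M$ on $\Omega^c$. This gives
\[
\ell_p(\hat k_h,k)\le C\big(h^s+\Delta^{s/\alpha}+(Th^{2d})^{-1/2}+T^{-1}\big).
\]
The chosen $h$ satisfies $T^{-1/(2s+2d)}\le h\le2(T^{-1/(2s+2d)}\vee\Delta^m)$, and $\Delta^{ms}\le\Delta^{s/\alpha}$. The upper bound follows.

It remains to prove Theorem \ref{th:ad}. Put $B(h)=C_1(h^s+\Delta^{s/\alpha})$. The function $v$ is bounded on $\cH$, and there are at most $2T$ cells in total. By Proposition \ref{pr:dev} and a union bound, there is $\tau_0$, independent of $(s,\alpha)$, such that with probability at least $1-C/T$,
\[
\|\hat k_h-k\|_{L_\infty(U\times V)}\le B(h)+\tau_0v(h)\quad\text{for all }h\in\cH .
\]
The complement contributes at most $C/T$ to the risk, so we work on this event. Take $\tau=2+2\tau_0$. Let $h_*$ be the largest $h\in\cH$ with $B(h)\le v(h)$, and let $h_*=\min\cH$ if there is none. In both cases $h_*$ passes the test that defines $\hat h$, so $\hat h\ge h_*$. Therefore
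\[
\|\hat k_{\hat h}-k\|_{L_\infty(U\times V)}\le B(h_*)+(\tau+\tau_0)v(h_*).
\]
Let $\bar h=(\log T/T)^{1/(2s+2d)}$, so that $v(\bar h)=\bar h^s$. There are three cases.
\begin{itemize}
\item If $B(h_*)\le v(h_*)$ and $h_*\ge\bar h$, then $v(h_*)\le\bar h^s$.
\item If $B(h_*)\le v(h_*)$ and $h_*<\bar h$, then $2h_*\in\cH$ and $v(h_*)=2^dv(2h_*)\le2^dB(2\bar h)$.
\item If $B(h_*)>v(h_*)$, then $h_*=\min\cH\le2(\Delta^m\vee\bar h)$.
\end{itemize}
In each case $B(h_*)+v(h_*)\le C(\bar h^s+\Delta^{s/\alpha})$.\hfill$\Box$

\subsection{Proof of Theorem \ref{th:low}}

Write $\langle y\rangle=(1+|y|^2)^{1/2}$, $\gamma=d+m+2$ and $\mathcal Fg(\xi)=\int e^{i\xi\cdot z}g(z)dz$.

\paragraph{The perturbations}
Take a real, even, nonzero Schwartz function $\phi_0$ whose Fourier transform is supported in $\{|\xi|\le1/2\}$. Let $q$ be the probability density proportional to $\phi_0^2*\langle\cdot\rangle^{-\gamma}$. Then $q$ is even, $\mathcal Fq$ is supported in the unit ball, and $q\ge c\langle\cdot\rangle^{-\gamma}$. Moreover $q$ and each of its derivatives are $O(\langle\cdot\rangle^{-\gamma})$.

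Let $F_1$ and $F_2$ be the balls of radius $1/2$ centred at $3e_1$ and $5e_1$. For $l=1,2$, take a real even Schwartz function $w_l$ with $w_l(0)=1$ and with $\mathcal Fw_l$ supported in $F_l\cup(-F_l)$.

Fix a large constant $D$, and then a small constant $h_0\le1$. For $h\le h_0$, let $(x_i)$ and $(y_j)$ be grids of mesh $Dh$ in the concentric halves of $U$ and $V$. The number $N_h$ of pairs $(i,j)$ is of order $h^{-2d}$, and $N_h\ge8$. For $\omega\in\{0,1\}^{N_h}$ and $\eta=c_0h^s$, put
\[
\beta_\omega(x,y)=\eta\sum_{i,j}\omega_{ij}\,w_{1i}(x)w_{2j}(y),\qquad w_{1i}=w_1\Big(\frac{\cdot-x_i}h\Big),\quad w_{2j}=w_2\Big(\frac{\cdot-y_j}h\Big).
\]
Put also $W_i(x)=\langle(x-x_i)/h\rangle^{-\gamma-d-1}$, and define $W'_j(y)$ likewise with $y_j$. Since $V$ is bounded and $h\le1$,
\begin{equation}\label{eq:W}
\sum_iW_i(x)\le C,\qquad\sum_jW'_j(y)\le C\langle y\rangle^{-\gamma}.
\end{equation}
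Hence $|\beta_\omega(x,y)|\le C\eta\langle y\rangle^{-\gamma}$ and $\|\beta_\omega\|_{m,h}\le C\eta$. For small $c_0$, we get $|\beta_\omega(x,y)|\le q(y)/2$ and, by Lemma \ref{lem:lp}(ii), $\|\beta_\omega\|+\|\beta_\omega\|_s\le1$.

On a cube of side $ch$ around $(x_i,y_j)$, we have $w_{1i}w_{2j}\ge3/4$. As $D$ is large, the absolute values of all the other terms sum to at most $1/4$ there. Therefore
\begin{equation}\label{eq:sep}
\omega_{ij}\ne\omega'_{ij}\ \Longrightarrow\ |\beta_\omega-\beta_{\omega'}|\ge\eta/2\ \text{ on this cube}.
\end{equation}

\paragraph{The transition kernels}
Let $\mathcal A$ be a Lévy generator, with semigroup $G_t$. Define the model $\omega$ by adding to $\mathcal A$ the jumps with kernel $q(y)+\beta_\omega(x,y)$. Their total rate is $1$, because $\int w_2=0$. Its generator is $\mathcal A-\mathrm{Id}+\Pi+B_\omega$, where $\Pi g=\int qg$ and $B_\omega$ has kernel $\beta_\omega$.

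The functions $q$, $w_{1i}$ and $w_{2j}$ have disjoint Fourier supports, and $G_t$ is a Fourier multiplier. Together with $B_\omega1=0$, this gives
\[
B_\omega G_t\Pi=\Pi G_tB_\omega=B_\omega G_tB_\omega=0 .
\]
So in the perturbation series around $e^{-t}G_t$, only one term containing $B_\omega$ survives:
\begin{equation}\label{eq:pert}
P^\omega_t=P^{\mathbf 0}_t+e^{-t}\int_0^tG_{t-u}B_\omega G_u\,du,\qquad P^{\mathbf 0}_t(x,\cdot)=e^{-t}G_t(x,\cdot)+\int_0^te^{-u}qG_u\,du .
\end{equation}
The density $\mu=\int_0^\infty e^{-u}qG_u\,du$ is invariant for $P^{\mathbf 0}_t$. Its Fourier transform is supported in the unit ball, so $\mu G_tB_\omega=0$, and $\mu$ is invariant for every $P^\omega_t$.

Since $q+\beta_\omega\ge q/2$, the process restarts from $q$ at rate $1/2$. Its mixing coefficients are thus at most $e^{-t/2}$. Also $\mu\le\|q\|_\infty$, and $\mu\ge c$ on $U$ provided that $G_t(0,\{|z|\le C\})\ge1/2$ for $t\le1$.

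To put the generator in the form required by $\mathscr M$, we split the Lévy density $f$ of $\mathcal A$ by means of $\chi$. Thus $\kappa=1$, $\nu_0(dz)=\chi(z)f(z)dz$, and
\[
k_\omega(x,y)=\big((1-\chi)f\big)(y-x)+q(y)+\beta_\omega(x,y).
\]

\paragraph{Proof of (ii)}
Take $\mathcal A=\mathcal A_\alpha$. By the preceding bounds, all the models $\omega$ belong to $\mathscr M_0$ when $M\ge M_0$.

On $F_1\cup F_2$ we have $|\xi|^\alpha\ge(5/2)^\alpha>1$. So each derivative of $e^{-t|\xi|^\alpha}\mathcal Fw_l$ is $O(e^{-t})$, and $|G_tw_l|\le Ce^{-t}\langle\cdot\rangle^{-\gamma-d-1}$. By scaling and \eqref{eq:pert}, the signed measure $P_\Delta^\omega(x,\cdot)-P_\Delta^{\mathbf 0}(x,\cdot)$ has a density bounded by
\[
C\eta\Delta\,e^{-\Delta/h^\alpha}\sum_{i,j}\omega_{ij}W_i(x)W'_j(y).
\]
On the other hand, $P^{\mathbf 0}_\Delta(x,dy)\ge c\Delta\langle y\rangle^{-\gamma}dy$ by \eqref{eq:pert}. Let $\PP_\omega$ be the law of the observations. All the chains start from $\mu$. Bounding the Kullback divergence of each transition by the $\chi^2$ divergence, and using \eqref{eq:W}, we obtain
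\begin{equation}\label{eq:kl}
\mathrm{KL}(\PP_\omega,\PP_{\mathbf 0})\le Cc_0^2\,Th^{2s+2d}e^{-2\Delta/h^\alpha}\sum_{i,j}\omega_{ij}.
\end{equation}

We use \cite[Theorem 2.5]{Ts}. Suppose that $\mathbf 0$ and $N'\ge2$ further hypotheses are pairwise $2\delta$ apart, and that $\mathrm{KL}(\PP_\omega,\PP_{\mathbf 0})\le\frac1{10}\log N'$ for each of them. Then the minimax risk is at least $c\delta$.

The Varshamov--Gilbert lemma provides $N'\ge2^{N_h/8}$ words which, together with $\mathbf 0$, have mutual Hamming distances at least $N_h/8$. By \eqref{eq:sep}, their kernels are $c\eta$ apart in $L_1(U\times V)$. Take
\[
h=h_0T^{-1/(2s+2d)}\qquad\text{or}\qquad h=h_0\big(\Delta/\log(e+R)\big)^{1/\alpha}.
\]
In both cases $Th^{2s+2d}e^{-2\Delta/h^\alpha}\le1$. For small $c_0$, \eqref{eq:kl} is then at most $\frac1{10}\log N'$. The $\ell_1$ risk, and hence every $\ell_p$ risk, is at least $ch^s$.

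For the logarithmic factor when $p=\infty$, take $h=h_0(\log T/T)^{1/(2s+2d)}$ and the $N_h$ words with a single nonzero entry. Their kernels are $\eta/2$ apart in supremum norm. Moreover \eqref{eq:kl} is at most $Cc_0^2\log T\le\frac1{10}\log N_h$ for small $c_0$. This proves (ii).

\paragraph{Proof of (i)}
Take $h=h_0\Delta^{1/\alpha}$. We add small jumps that make the symbol of $\mathcal A$ constant on each frequency band. Choose a real Schwartz function $g_1$ such that $\mathcal Fg_1$ vanishes on the unit ball and
\[
\mathcal Fg_1(\xi)=h_0^{-\alpha}|\xi|^\alpha+2\pi i\quad\text{on }F_1,\qquad\mathcal Fg_1(\xi)=h_0^{-\alpha}|\xi|^\alpha\quad\text{on }F_2 .
\]
For a large constant $C_0$, the function $g=g_1+C_0q$ is nonnegative. It satisfies $\int g=C_0$ and $\int zg(z)dz=0$, and it does not depend on $\Delta$. Let $\mathcal A$ be the sum of $\mathcal A_\alpha$ and the compound Poisson generator with Lévy density $f_g(z)=\Delta^{-1}h^{-d}g(z/h)$.

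We check that the models lie in $\mathscr M$. The density $f_g$ is centred, has mass $C_0/\Delta$, and has second moment at most $Ch^2/\Delta\le C$. This gives the tightness needed for (A3). It also gives
\[
\frac1r\Big|\int_{|z|\le r}zf_g(z)dz\Big|+\int\Big(1\wedge\frac{|z|^2}{r^2}\Big)f_g(z)dz\le\frac C\Delta\Big(1\wedge\frac{h^2}{r^2}\Big)\le\frac C\Delta\Big(\frac hr\Big)^\alpha\le Cr^{-\alpha}.
\]
Multiplication by $\chi$ changes the first integral only for $r\ge\rho/2$, and then by a bounded amount. So \eqref{eq:pruitt} holds. On $\{|z|\ge\rho/2\}$, the derivatives of $f_g$ of order at most $m$ are bounded by $Ch^{\gamma-\alpha-d-m}|z|^{-\gamma}\le C|z|^{-\gamma}$. So (A2) holds as well.

The symbol $\Psi$ of $\mathcal A$ satisfies
\[
\Delta\Psi(\xi/h)=-h_0^{-\alpha}|\xi|^\alpha+\mathcal Fg(\xi)-C_0=\begin{cases}-C_0\pm2\pi i,&\xi\in\pm F_1,\\-C_0,&\xi\in\pm F_2.\end{cases}
\]
Split $w_{1i}=w_{1i}^++w_{1i}^-$ according to its two frequency bands. Then
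\[
G_tw_{1i}^\pm=e^{(-C_0\pm2\pi i)t/\Delta}w_{1i}^\pm,\qquad w_{2j}G_t=e^{-C_0t/\Delta}w_{2j}.
\]
Consequently,
\[
\int_0^\Delta(G_{\Delta-u}w_{1i})(x)\,(w_{2j}G_u)(y)\,du=e^{-C_0}w_{2j}(y)\sum_\pm w_{1i}^\pm(x)\int_0^\Delta e^{\pm2\pi i(\Delta-u)/\Delta}du=0 .
\]
By \eqref{eq:pert}, $P^\omega_\Delta=P^{\mathbf 0}_\Delta$ for every $\omega$. Taking $\omega\equiv1$, \eqref{eq:sep} gives $\|k_\omega-k_{\mathbf 0}\|_{L_1(U\times V)}\ge c\eta\ge c\Delta^{s/\alpha}$.\hfill$\Box$

\subsection{Proof of Theorem \ref{th:clt}}

The remainder in \eqref{eq:dec} is $o((Th^{2d})^{-1/2})$. By \eqref{eq:gram}, $\hat\Gamma_I\to\mu(x)\mathrm{Id}$ in probability, and $\xi_{IJ}=O_\PP((Th^{2d})^{-1/2})$. Clipping is asymptotically inactive, since $0<k(x,y)<M$.

Put $\phi=\bu_I^\top\bu_I(x)/|\bu_I(x)|$ and $\psi=\bv_J^\top\bv_J(y)/|\bv_J(y)|$. These functions are uniformly bounded, with $\int\phi^2=|I|$ and $\int\psi^2=|J|$. Put also
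\[
Y_{i,j}=\phi(X_{i\Delta})\psi(X_{(i+j)\Delta}),\qquad Y_i=Y_{i,1},\qquad w=\Delta|I||J|,\qquad\varsigma=\mu(x)k(x,y).
\]
It suffices to show that
\begin{equation}\label{eq:goal}
(Nw)^{-1/2}\sum_{i<N}\sum_{j=1}^m\frac{c_j}j\big(Y_{i,j}-\E_iY_{i,j}\big)\xrightarrow{\ d\ }\mathcal N(0,\varsigma).
\end{equation}

\paragraph{Two small time estimates}
Let $t\le m\Delta$. We use \eqref{eq:duh2}, Lemma \ref{lem:kol}(iii), the fact that $k\in\cB_c$, and the continuity of $k$. Uniformly over $x'\in I$ and $|g|\le C\mathbf 1_J$, they give
\begin{equation}\label{eq:a}
P_tg(x')=t\,k(x,y)\int g+o(\Delta|J|).
\end{equation}
Moreover,
\begin{equation}\label{eq:b}
\int_I|P_t\phi-\phi|=o(|I|),\qquad\int_J|P_t\psi-\psi|=o(|J|).
\end{equation}
To see this, let $\tilde\psi$ be $\psi$ mollified at scale $\delta h$, so that $\|\psi-\tilde\psi\|_{L_1}\le C\delta|J|$. Lemma \ref{lem:kol}(ii) applied to $\mathbf 1_J$ gives $\int_J|P_t(\psi-\tilde\psi)|\le C\delta|J|$. Lemma \ref{lem:kol}(i) and \eqref{eq:pruitt} give $\|P_t\tilde\psi-\tilde\psi\|_\infty\le C\Delta(\delta h)^{-\alpha}$, which tends to $0$ for fixed $\delta$. Now let $\delta\to0$. The argument for $\phi$ is the same.

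\paragraph{Reduction to one lag}
By \eqref{eq:a}, $\E Y_{0,j}^2=j\varsigma w+o(w)$, and $\E|Y_lY_{l'}|\le C\Delta|J|w=o(w)$ for $l\ne l'$. For $0\le l<j$, the Markov property, \eqref{eq:a} and \eqref{eq:b} give
\[
\E[Y_{0,j}Y_l]=\int\mu\,\phi\,P_{l\Delta}\Big(\phi\,P_\Delta\big(\psi\,P_{(j-l-1)\Delta}\psi\big)\Big)=\varsigma w+o(w).
\]
Expanding the square, we find $\E(Y_{i,j}-\sum_{l<j}Y_{i+l})^2=o(w)$. Also $\E(\E_iY_i)^2\le C\Delta^2|J|^2|I|=o(w)$.

If each $D_i$ is determined at time $(i+m)\Delta$, then the variables $D_i-\E_iD_i$ are orthogonal when their indices differ by at least $m$. Hence $\E(\sum_i(D_i-\E_iD_i))^2\le2m\sum_i\E D_i^2$. Apply this to $D_i=Y_{i,j}-\sum_{l<j}Y_{i+l}$ and to $D_i=\E_{i+l}Y_{i+l}$. Up to $o_\PP(\sqrt{Nw})$, the double sum in \eqref{eq:goal} equals
\[
\sum_{j=1}^m\frac{c_j}j\sum_{l<j}\sum_{i<N}(Y_{i+l}-\E_{i+l}Y_{i+l})=\sum_{i<N}(Y_i-\E_iY_i)+O(1),
\]
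because $\sum_jc_j=1$.

The last sum is a martingale with bounded increments, and $Nw\to\infty$. By \eqref{eq:a} and the convergence of $\hat\Gamma_I$, its bracket is $Nw(\varsigma+o_\PP(1))$. The martingale central limit theorem, which requires convergence of the normalized bracket and the Lindeberg condition, gives \eqref{eq:goal}.\hfill$\Box$

\appendix
\section{Additional proofs}

\paragraph{Proof of Lemma \ref{lem:kol}}
We use \eqref{eq:pruitt} only at $r=1$, so the constants do not depend on $\alpha$. Part (i) is Dynkin's formula, with and without killing.

For (iii), let $e$ be a coordinate vector or its opposite, and let $\omega\ge0$. The jumps of $L_0$ are bounded by $\rho$, so
\[
L_0e^{\omega e\cdot x}\le C(1+\omega^2)e^{\omega\rho}e^{\omega e\cdot x}.
\]
Stopping at the exit time of large balls, and using Fatou's lemma and Markov's inequality, we get
\[
Q_t\big(x,\{y:e\cdot(y-x)\ge\eps/d\}\big)\le\exp\big(Ct(1+\omega^2)e^{\omega\rho}-\omega\eps/d\big).
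\]
For $t\le1$ take $\omega=\log(1/t)/(2\rho)$. The bound becomes $Ct^{\eps/(2d\rho)}$, and $\eps/(2d\rho)\ge2d(m+1)\ge m+1+md$. If $x\in U$, these $2d$ half-spaces cover $V$. The case $1\le t\le m$ is trivial.

For (ii), we first note that both assertions are stable under bounded perturbations. Suppose that $gQ_t-g=\int_0^t(L_0^*g)Q_u\,du$, and that $P_t=Q_t+\int_0^tQ_uWP_{t-u}du$, where $Q_t$ and $W$ act boundedly on a given space of densities. Iterating the second identity bounds $P_t$ on that space. Inserting the first identity into the second and using Fubini's theorem gives $gP_t-g=\int_0^t(L_0^*g+gW)P_u\,du$. By (A2), the operator $W=K-\lambda$ acts boundedly on $Y$. So it suffices to prove (ii) for $Q_t$ and $L_0^*$.

For $\eta>0$, let $L_0^\eta$ be $L_0$ with $a$ replaced by $a+\eta\,\mathrm{Id}$ and with $\nu_0$ restricted to $\{|z|>\eta\}$. Let $Q^\eta_t$ be its transition function. The operator $L_0^\eta$ is the sum of a uniformly elliptic differential operator with $C_b^3$ coefficients and an operator bounded on $L_1$ and $L_\infty$. The elliptic part has a fundamental solution with Gaussian bounds, which is also the fundamental solution of the adjoint equation \cite[Chapter 1]{Fri}. By the preceding remark, for $g\in C_b^2$ and $\psi\in C_c$,
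\begin{equation}\label{eq:eta}
\int g\,Q^\eta_t\psi-\int g\psi=\int_0^t\int(L_0^{\eta*}g)\,Q^\eta_u\psi\,du .
\end{equation}
By \eqref{eq:adj}, $L_0^{\eta*}1$ is bounded uniformly in $\eta\le1$. Taking $g=1$ and $\psi\ge0$, Gronwall's lemma gives $\|Q^\eta_t\psi\|_{L_1}\le e^{Ct}\|\psi\|_{L_1}$.

The characteristics of $L_0^\eta$ are uniformly bounded, and $L_0^\eta g\to L_0g$ uniformly for $g\in C_c^\infty$. The associated processes are therefore tight, and every limit solves the martingale problem for $L_0$ \cite[Chapters 3 and 4]{EK}. By well-posedness, $Q^\eta_t\psi\to Q_t\psi$ pointwise and boundedly.

Fatou's lemma gives $\|Q_t\psi\|_{L_1}\le e^{Ct}\|\psi\|_{L_1}$. By duality, $\|gQ_t\|_Y\le e^{Ct}\|g\|_Y$. Finally, if all the derivatives of $g$ are in $Y$, then $L_0^{\eta*}g\to L_0^*g$ in $L_1$, and we may pass to the limit in \eqref{eq:eta}.\hfill$\Box$

\paragraph{Proof of Lemma \ref{lem:lp}}
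By translation invariance, convolution with $g\in L_1(\R^{2d})$ has norm at most $\|g\|_{L_1}$ on $\cB$. Part (i) follows by writing the derivatives as convolutions with derivatives of rescaled Schwartz functions.

For $i\ge1$, the function defining the $i$th block has vanishing moments. Taylor's formula therefore gives
\[
\|(A^{(j)})_i\|\le C2^{-j\sigma}\big(1\wedge2^{(j-i)m}\big),
\]
and this bound is immediate for $i=0$. Summing over $j$ proves (ii).

For (iii), let $h=2^{-j}$. Then $\|k-k_{\le j}\|\le Ch^s$, and by (i) the derivatives of order $m$ of $k_{\le j}$ are $O(h^{s-m})$. Take the Taylor polynomial of degree $m-1$ of $k_{\le j}$ at the centre of the cell.\hfill$\Box$

\end{document}
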